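\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Elliptic Asymptotics and the Location of All Poles\\ of the Algebraic Solutions of the Painlev\'e-III $({\rm D}_7)$ Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For large $n$, the poles of the algebraic solutions $u_n$ of the Painlev\'e-III (D$_7$) equation fill a region shaped like a bow-tie. Buckingham and Miller showed that in this region a Riemann--Hilbert outer parametrix produces a solution of a Weierstra\ss\ equation, without determining which solution it is or estimating the error. We prove that the rescaled function $u_n$ itself is within $\OO(n^{-1})$ of a Weierstra\ss\ function whose phase is given in closed form. The estimate is uniform through the poles, and the rate is optimal. The proof rests on a result valid for every $n$: the nonzero roots of the $n$th Ohyama polynomial are labelled, up to sign, by the lattice points of a triangle, and each of them is located with a uniform error bound, including those at the edges and corners of the bow-tie. We also obtain the limiting density of the roots. The method is quasiconformal surgery on a scalar linear equation.
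\end{abstract}

\section{Introduction}

\subsection{Algebraic solutions and Ohyama polynomials}

For each integer $n\ge 0$, the Painlev\'e-III (D$_7$) equation
\begin{equation}\label{p3}
u''=\frac{(u')^2}{u}-\frac{u'}{x}+\frac{8u^2+2n}{x}-\frac1u
\end{equation}
has a solution $u_n$ that is an odd rational function of $x^{1/3}$ and satisfies $u_n\sim\frac12x^{1/3}$ as $x\to\infty$. It is given by
\begin{equation}\label{uR}
u_n(x)=\frac{R_{n+1}(\zeta)R_{n-1}(\zeta)}{2\sqrt3\,R_n(\zeta)^2},\qquad \zeta=\sqrt3\,x^{1/3},
\end{equation}
where $R_0=1$, $R_1=\zeta^2$, and
\[
2\zeta R_{n+1}R_{n-1}=-R_nR_n''+(R_n')^2-\zeta^{-1}R_nR_n'+2(\zeta^2-n)R_n^2 .
\]
The functions $R_n$ with $n\geq0$ are the \emph{Ohyama polynomials} \cite{Clarkson,OKSO}. We regard $x$ as a point of the Riemann surface of the logarithm, and we set
\[
U_n(y):=n^{-1/2}u_n\bigl(n^{3/2}y\bigr).
\]

Buckingham and Miller \cite[Theorem 3]{BM22} found a compact bow-tie shaped set $\mathcal B$ in the plane of $y^{1/3}$ outside of which $U_n$ converges to an algebraic function. In particular, each point outside $\mathcal B$ has a neighborhood that is free of poles for large $n$. Since $u_n$ is odd, the interior of $\mathcal B$ can be studied on the single \emph{wing}
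\[
\mathcal W:=\bigl\{y:\ \Re y>0,\ y^{1/3}\in\operatorname{int}\mathcal B\bigr\}.
\]
This is a curvilinear triangle with corners $0$ and $\pm2\ii/\sqrt{27}$.

\subsection{The limiting Weierstra\ss\ equation}

If one writes \eqref{p3} for the function $z\mapsto U_n(y+z/n)$, drops the terms of order $n^{-1}$ and integrates once, the result is
\begin{equation}\label{auto}
\breve U'(z)^2=\frac{16}{y}\breve U^3-\frac{16c}{y^2}\breve U^2-\frac4y\breve U+1,
\end{equation}
with an undetermined constant $c$. Put $E:=-8c/y^2$, and let $\wp$ be the Weierstra\ss\ function with invariants
\[
g_2=\frac{16}{y^2}+\frac{E^2}{3},\qquad g_3=-\frac{16}{y^2}-\frac{8E}{3y^2}-\frac{E^3}{27}.
\]
The nonconstant solutions of \eqref{auto} are the translates of
\begin{equation}\label{Ubreve}
\breve U(z):=\frac y4\bigl(\wp(z)-\wp(a)\bigr),\qquad\text{where}\quad \wp(a)=\frac E6,\quad \wp'(a)=\frac4y .
\end{equation}
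The last two conditions fix $a$ modulo the period lattice $\Lambda$.

The main theorem of \cite{BM24} concerns an approximation to $U_n(y+z/n)$, $y\in\mathcal W$, defined by the outer parametrix of a Riemann--Hilbert problem. It states that this approximation solves \eqref{auto}, with a value $c=c_1(y)$ determined by Boutroux conditions. As is pointed out in \cite{BM24}, the theorem does not say which translate of \eqref{Ubreve} occurs for a given $n$. The small-norm analysis that would compare the approximation with $U_n$ is outlined there but not carried out.

\subsection{Main results and method}

We strengthen that theorem to a statement about $U_n$ itself, with the translate identified. Theorem~\ref{thm:main} states that, with $c=c_1(y)$,
\begin{equation}\label{intro}
U_n\Bigl(y+\frac zn\Bigr)=\frac y4\Bigl[\wp\Bigl(z+n\bigl(\tfrac32y-a\bigr)+\omega\Bigr)-\wp(a)\Bigr]+\OO\bigl(n^{-1}\bigr),
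\end{equation}
where $\omega$ is an explicit half-period. The error is measured on the Riemann sphere. It is locally uniform in $(y,z)\in\mathcal W\times\C$, and no neighborhoods of poles are removed.

We deduce \eqref{intro} from a description of the whole set of poles. Theorem~\ref{thm:poles} gives, for every $n\ge2$, a bijection between the pairs $\pm\zeta$ of nonzero roots of $R_n$ and the solutions of $2m_0+m_++m_-=n-2$ in nonnegative integers. Each pole of $U_n$ lies within $\OO(n^{-4/5})$ of a point determined by its label through elliptic integrals. The error improves to $\OO(n^{-1})$ away from the three corners and to $\OO(n^{-2})$ on compact subsets of $\mathcal W$. Corollary~\ref{cor:density} gives the limiting density of the poles.

Elliptic asymptotics for rational Painlev\'e functions have been obtained by steepest descent, for example in \cite{BothnerM,BM14}, and Shimomura \cite{Shimomura} treated the D$_7$ equation for large $x$ with fixed parameters. We start instead from the principle that a pole corresponds to a scalar linear equation with prescribed monodromy, as in the work of Masoero \cite{Masoero}. For Painlev\'e-IV, Masoero and Roffelsen used this principle to classify poles by Nevanlinna functions \cite{MR18} and to locate them in the bulk by the WKB method \cite{MR21}; see \cite{BCG} for Painlev\'e-II.

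In place of the WKB method we use a construction that needs no large parameter, which is why it reaches the edges and corners. We build the ratio of two solutions of the linear equation by hand as a quasiregular map, and then correct it by solving a Beltrami equation. Constructions of this kind go back to Nevanlinna \cite{Nevanlinna} and Ahlfors \cite{Ahlfors32}. Ours is an explicit case of the grafting of ideal triangles \cite{GuptaMj}, and the comparison of a grafted surface with a flat one is in the spirit of \cite{Dumas}. We also use the Airy solution of the Lax pair for $u_0$ from \cite{BM22}, the Darboux chain studied by Harrow and Hone \cite{HH}, and the half-plane differentials and maps to trees of Gupta and Wolf \cite{GuptaWolf}.

\section{Spectral curves and their periods}

\subsection{Uniformization}

For $y\neq0$ and $c\in\C$, let
\begin{equation}\label{Q}
Q(\mu):=\mu^2-\mu-c+\frac{y^2}{4\mu}=\frac{(\mu-s_1)(\mu-s_2)(\mu-s_3)}{\mu},\qquad \dd h:=\sqrt{Q}\,\frac{\dd\mu}{\mu}.
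\end{equation}
This is the differential of \cite[Section 2]{BM24}, whose variable is $\eta=\ii\mu$. Assume that the roots $s_j$ are distinct. By \eqref{auto}, the Riemann surface of $\sqrt Q$ is identified with $\C/\Lambda$ through
\[
\mu=\frac{y}{4\breve U(z)}=\frac1{\wp(z)-\wp(a)},\qquad \sqrt Q=-\mu\breve U'(z).
\]
In this coordinate,
\[
\frac{\dd\mu}{\mu\sqrt Q}=\frac4y\,\dd z,\qquad \dd h=\frac y4\Bigl(\frac{\breve U'}{\breve U}\Bigr)^2\dd z .
\]
Let $\sigma$ be the Weierstra\ss\ sigma function, and put $\mathcal Z:=\sigma'/\sigma$. For a cycle $\gamma$, let $\Pi_\gamma$, $\Omega_\gamma$ and $H_\gamma$ be the increments of $h$, $z$ and $\mathcal Z$ along $\gamma$. Differentiation of \eqref{Q} with respect to the parameters gives
\begin{equation}\label{dPi}
\dd\Pi_\gamma=-H_\gamma\,\dd y-\Omega_\gamma\Bigl(\wp(a)\,\dd y+\frac2y\,\dd c\Bigr).
\end{equation}

We can also compute $\Pi_\gamma$ itself. Since $\breve U'(\pm a)=\pm1$ and $\breve U''(\pm a)=-2/y$, the principal parts of $\dd h/\dd z$ are $yz^{-2}$ at $0$ and $\frac y4(z\mp a)^{-2}\mp\frac12(z\mp a)^{-1}$ at $\pm a$. Moreover, $\mu^{-1}$ is a constant multiple of $\sigma(z+a)\sigma(z-a)/\sigma(z)^2$. Hence
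\[
h=-y\mathcal Z(z)-\frac y4\bigl(\mathcal Z(z-a)+\mathcal Z(z+a)\bigr)+\log\frac{\sigma(z+a)}{\sigma(z)}+\frac12\log\mu+C_1z+C_2 ,
\]
with $C_1$ and $C_2$ independent of $z$. If $\log\mu$ has zero increment along $\gamma$, it follows that
\begin{equation}\label{Pi}
\Pi_\gamma\in-\bigl(\tfrac32y-a\bigr)H_\gamma+C_1\Omega_\gamma+2\pi\ii\Z .
\end{equation}

\subsection{A triangle of Boutroux curves}

Call $(y,c)$ a \emph{wing pair} if the roots $s_j$ are distinct and can be numbered so that the curves $\Re\dd h=0$ issuing from them form the following graph $\Gamma$:
\begin{itemize}\itemsep=0pt
\item two edges $e_\pm$ joining $s_2$ to $s_1$, which form a Jordan curve around $0$, with $e_+$ running counterclockwise from $s_2$ to $s_1$;
\item one edge $e_0$ joining $s_2$ to $s_3$;
\item one edge from $s_1$ to $0$ and two edges from $s_3$ to $\infty$, which we call unbounded.
\end{itemize}
By the basic structure theorem \cite{Jenkins}, each of the three faces of $\Gamma$ is then mapped conformally onto the right half-plane by a branch of $h$. We denote the lengths of $e_0$ and $e_\pm$ in the metric $|\dd h|$ by $\pi\ell_0$ and $\pi\ell_\pm$. According to \cite[Lemma 2.1]{BM24}, $(y,c_1(y))$ is a wing pair for each $y\in\mathcal W$. Let
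\[
\Delta:=\bigl\{\ell=(\ell_0,\ell_+,\ell_-)\in(0,\infty)^3:\ 2\ell_0+\ell_++\ell_-=1\bigr\}.
\]

\begin{Lemma}\label{lem:curves}
The lengths of a wing pair lie in $\Delta$. Each $\ell\in\Delta$ arises from exactly one wing pair $(\hat y(\ell),\hat c(\ell))$ with $\Re\hat y>0$. This pair depends smoothly on $\ell$, and the following hold.
\begin{itemize}\itemsep=0pt
\item[{\rm(i)}] The map $\hat y$ is injective on $\Delta$.
\item[{\rm(ii)}] The roots $s_j$ are bounded on $\Delta$, and $|\hat y|\ge C^{-1}(\ell_++\ell_-)^2$ for an absolute constant $C$.
\item[{\rm(iii)}] Lift $\Gamma$ to the plane of $t=\log\mu$. Its faces are $F_k^\infty$, $k\in\Z$, containing the points with $\Im t=k\pi$ and $\Re t\gg1$, and $F_j^0$, $j\in\Z$, containing the points with $\Im t=2\arg\hat y+2\pi j$ and $\Re t\ll-1$. The triples of faces that meet at a vertex are
\[
(F^\infty_{2j-1},F^\infty_{2j},F^\infty_{2j+1}),\qquad (F^\infty_{2j-1},F^0_j,F^\infty_{2j+1}),\qquad (F^0_j,F^\infty_{2j+1},F^0_{j+1}).
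\]
The lifts of $e_0$ separate $F^\infty_{2j-1}$ from $F^\infty_{2j+1}$, and those of $e_\pm$ separate $F_j^0$ from $F^\infty_{2j\pm1}$.
\end{itemize}
\end{Lemma}

This lemma is proved in Appendix~\ref{app}. For a wing pair, let $\omega$ be the half-period over $s_2$, so that
\begin{equation}\label{omega}
\wp(\omega)=\wp(a)+s_2^{-1}.
\end{equation}

\begin{Lemma}\label{lem:periods}
For each $\ell\in\Delta$, the lattice $\Lambda$ has a basis $P_0,P_+$ such that
\[
\dd\hat y=P_0\,\dd\ell_0+P_+\,\dd\ell_+,\qquad P_0\ell_0+P_+\ell_+\equiv\tfrac32\hat y-a,\qquad \tfrac12(P_0+P_+)\equiv\omega ,
\]
where the congruences are modulo $\Lambda$.
\end{Lemma}

\begin{proof}
The cycles lying over $e_0$ and $e_+$ intersect once, so their periods $\Omega_0,\Omega_+$ are a basis of $\Lambda$. Orient them so that $\Pi_0=2\pi\ii\ell_0$ and $\Pi_+=2\pi\ii\ell_+$. Legendre's relation reads $H_0\Omega_+-H_+\Omega_0=2\pi\ii\varsigma$ with $\varsigma=\pm1$. Put $P_0:=-\varsigma\Omega_+$ and $P_+:=\varsigma\Omega_0$. Then
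\[
P_0\Omega_0+P_+\Omega_+=0,\qquad P_0H_0+P_+H_+=-2\pi\ii,
\]
and the first two claims follow from \eqref{dPi} and \eqref{Pi}. If $\omega_j$ is the half-period over $s_j$, then $\frac12\Omega_0\equiv\omega_2-\omega_3$ and $\frac12\Omega_+\equiv\omega_1-\omega_2$. Their sum is $\omega_1-\omega_3\equiv\omega_2$.
\end{proof}

Thus $\hat y$ is a diffeomorphism of $\Delta$ onto a bounded open set $\mathcal D\supset\mathcal W$, and $\hat c=c_1(\hat y)$ whenever $\hat y\in\mathcal W$. We will see in Corollary~\ref{cor:density} that $\mathcal D=\mathcal W$.

\section{A scalar linear problem for the poles}

Let $\lambda=\ee^t$, with $\lambda^\alpha:=\ee^{\alpha t}$, and consider
\begin{equation}\label{heun}
\frac{\dd^2\psi}{\dd t^2}=q\psi,\qquad q=\lambda^2-n\lambda-b+\frac{x_0^2}{4\lambda}.
\end{equation}
We call a function of $t$ \emph{admissible} (for $x_0$) if it tends to zero along each of the four rays
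\begin{equation}\label{rays}
\Im t\in\{0,\pm3\pi\},\ \ \Re t\to+\infty;\qquad\quad \Im t=2\arg x_0,\ \ \Re t\to-\infty .
\end{equation}
In this section a prime denotes $\partial/\partial x$. Define
\[
r_n^\pm:=\frac{u_n'\pm1}{2u_n},\qquad V_n:=(r_n^\pm)'+(r_n^\pm)^2=\frac{u_n''}{2u_n}-\frac{(u_n')^2-1}{4u_n^2}.
\]

\begin{Proposition}\label{prop:spectral}
Let $n\geq1$. Equation \eqref{heun} has a nonzero admissible solution if and only if $x_0$ is a pole of $u_n$ and
\begin{equation}\label{b}
b=-\tfrac1{16}-\tfrac14x_0^2V_{n-1}(x_0).
\end{equation}
At such a point, $u_{n-1}(x_0)=0$ and $u_{n-1}'(x_0)=1$.
\end{Proposition}

\subsection{The Darboux chain}

In our normalization, the B\"acklund transformations connecting the algebraic solutions \cite{BM22,Clarkson} are
\begin{equation}\label{BT}
8u_nu_{n\pm1}=\pm2xr_n^\pm-(2n\pm1).
\end{equation}
Together with \eqref{p3} they give
\begin{equation}\label{r}
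r_{n+1}^-=-r_n^+,\qquad (xr_n^+)'=4(u_n-u_{n+1}).
\end{equation}
We also have the polynomial system
\begin{equation}\label{poly}
xu_n''=u_n'+4xu_nV_n-8u_n^2-2n,\qquad xV_n'=8u_n'-2V_n .
\end{equation}
The first equation is \eqref{p3}. The second follows by differentiating the first and using the identity $u_n'''=4V_nu_n'+2V_n'u_n$, which comes from the definition of $V_n$. Since $(x^2V_n)'=8xu_n'$, the function $V_n$ is holomorphic wherever $u_n$ is.

Set
\[
\phi_0(t,x):=(x\lambda)^{1/6}\operatorname{Ai}\Bigl(\bigl(\tfrac32\bigr)^{2/3}\bigl(\lambda^{2/3}+x^{2/3}\lambda^{-1/3}\bigr)\Bigr),\qquad \phi_{n+1}:=\lambda^{1/2}(\phi_n'-r_n^+\phi_n).
\]
We claim that
\begin{equation}\label{lax}
\phi_n''=(V_n+\lambda^{-1})\phi_n,\qquad \partial_t\phi_n=A_n\phi_n'-\tfrac12A_n'\phi_n,\qquad A_n:=2\lambda u_n-\tfrac12x .
\end{equation}
For $n=0$ this is a direct substitution, with $V_0=x^{-2/3}-\frac5{36}x^{-2}$. For the inductive step, write $r=r_n^+$ and $p=\lambda+\frac14-\frac12xr$. Then
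\begin{equation}\label{chain}
\phi_n'=r\phi_n+\lambda^{-1/2}\phi_{n+1},\qquad \phi_{n+1}'=\lambda^{-1/2}\phi_n-r\phi_{n+1}.
\end{equation}
This gives the first equation for $\phi_{n+1}$, because $V_{n+1}=-r'+r^2$. By \eqref{r},
\[
A_nr-\tfrac12A_n'=p,\qquad A_{n+1}=A_n+\lambda p',\qquad -A_{n+1}r-\tfrac12A_{n+1}'=\tfrac12-p .
\]
So $\partial_t\phi_n=p\phi_n+\lambda^{-1/2}A_n\phi_{n+1}$. Applying $\lambda^{1/2}(\partial_x-r)$ yields $\partial_t\phi_{n+1}=(\frac12-p)\phi_{n+1}+\lambda^{-1/2}A_{n+1}\phi_n$, which is the second equation for $\phi_{n+1}$.

By \eqref{lax}, the vector $\mathbf v=(\phi_n,\phi_n')^{\top}$ satisfies $\partial_t\mathbf v=\mathbf A\mathbf v$, where
\begin{equation}\label{A}
\mathbf A=\begin{bmatrix}-\frac12A_n'&A_n\\ A_n(V_n+\lambda^{-1})-\frac12A_n''&\frac12A_n'\end{bmatrix}.
\end{equation}
The definition of $V_n$ and \eqref{poly} give
\begin{equation}\label{detA}
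-\det\mathbf A=\lambda^2-n\lambda+\Bigl(\frac1{16}+\frac{x^2V_n}{4}-2xu_n\Bigr)+\frac{x^2}{4\lambda}.
\end{equation}

Let $T$ denote the shift $t\mapsto t+2\pi\ii$. The connection formula for the Airy function gives $T^2\phi_0=T\phi_0-\phi_0$, and therefore
\begin{equation}\label{T}
T^2\phi_n=(-1)^nT\phi_n-\phi_n .
\end{equation}
The $x$-Wronskian of $\phi_n$ and $T\phi_n$ is nonzero. This holds for $n=0$, and \eqref{chain} shows that each step of the chain is invertible.

\subsection{Proof of Proposition~\ref{prop:spectral}}

\emph{Admissibility of $\phi_n$.} Suppose that $u_n$ is regular at $x_0$. Then $\phi_n$ is holomorphic at $x=x_0$ by \eqref{lax}. It is a combination of $\phi_0$ and $\phi_0'$ whose coefficients are Laurent polynomials in $\lambda^{1/2}$ and meromorphic in $x$. On the rays \eqref{rays}, $\phi_0$ and $\phi_0'$ decay faster than any power of $\lambda$, uniformly for $x$ near $x_0$. Cauchy's formula on a small circle about $x_0$ shows that $\phi_n(\cdot,x_0)$ and $\phi_n'(\cdot,x_0)$ are admissible.

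\emph{Sufficiency.} If $x_0$ is a pole of $u_n$, then \eqref{p3} gives $u_n=\frac14x_0(x-x_0)^{-2}+\OO(1)$. By \eqref{BT}, $u_{n-1}(x_0)=0$ and $u'_{n-1}(x_0)=1$. The first row of \eqref{A} with index $n-1$ is then $\bigl(\frac14-\lambda,\,-\frac12x_0\bigr)$. Hence $\phi_{n-1}(\cdot,x_0)$ is not identically zero, and it solves $\psi_{tt}=(-\det\mathbf A-\lambda)\psi$. By \eqref{detA}, this is \eqref{heun} with $b$ given by \eqref{b}. The solution is admissible by the previous paragraph.

\emph{Growth estimates.} We use a classical fact about second-order equations with an irregular singular point of rank one and distinct leading eigenvalues \cite{Wasow}. The solution that is recessive on a ray of steepest decay is unique up to a factor, and it has its formal asymptotics in the open sector of angle $3\pi$ centered on that ray.

This applies to \eqref{heun} and \eqref{A}, in the variable $\lambda$ as $\Re t\to+\infty$ and in the variable $\lambda^{-1/2}$ as $\Re t\to-\infty$. For \eqref{A} in the first limit, the exponents are read off from \eqref{detA}. In the second limit, the vector $(\lambda^{-1/4}\phi_n,\lambda^{1/4}\phi_n')^\top$ satisfies a system in the variable $\lambda^{-1/2}$ with matrix $x\bigl[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\bigr]+\OO(\lambda)$. We obtain
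\begin{equation}\label{growth}
\varphi(t)=\begin{cases}
\OO\bigl(\lambda^{-\alpha_\infty+n/2}\ee^{-\lambda}\bigr),&\Re t\to+\infty,\ |\Im t|\le\pi,\\
\OO\bigl(\lambda^{-\alpha_\infty-n/2}\ee^{\lambda}\bigr),&\Re t\to+\infty,\ 2\pi\le|\Im t|\le3\pi,\\
\OO\bigl(\lambda^{\alpha_0}\exp(-x_0\lambda^{-1/2})\bigr),&\Re t\to-\infty,\ |\Im t-2\arg x_0|\le2\pi .
\end{cases}
\end{equation}
Here $(\alpha_\infty,\alpha_0)=(\frac12,\frac14)$ if $\varphi$ is an admissible solution of \eqref{heun}. If $u_n$ is regular at $x_0$, the exponents are $(0,\frac14)$ for $\varphi=\phi_n(\cdot,x_0)$ and $(0,-\frac14)$ for $\varphi=\phi_n'(\cdot,x_0)$.

\emph{Necessity.} Let $\psi\ne0$ be an admissible solution of \eqref{heun}. On the ray $\Im t=\pi$ the solution $T\psi$ decays while $\psi$ grows, so these two solutions form a basis. Both $\psi$ and $T^3\psi$ decay on the ray $\Im t=-3\pi$, so they are proportional. Thus, on the solution space, $T^3$ is scalar and $T$ is not. Since $\det T=1$, the Cayley--Hamilton theorem gives $T^2\psi=\epsilon T\psi-\psi$ with $\epsilon=\pm1$.

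Let $\varphi$ be any of the functions in \eqref{growth}, where we allow solutions of \eqref{heun} with another value of $b$. By \eqref{T} or by the argument just given, $T^2\varphi=\epsilon'T\varphi-\varphi$ with $\epsilon'=\pm1$. The entire function
\[
B:=\epsilon'\psi\,T\varphi-\epsilon\,\varphi\,T\psi
\]
satisfies $TB=\epsilon\epsilon'B$. By \eqref{growth}, $B=\OO(\lambda^{-1/2})$ as $\Re t\to+\infty$ with $\Im t\in[0,\pi]\cup[-3\pi,-2\pi]$. Also, $B=\OO(1)$ as $\Re t\to-\infty$ with $\Im t-2\arg x_0\in[-2\pi,0]$. Each of these ranges covers a full period. So $B^2$ is a bounded analytic function of $\lambda\ne0$ that vanishes at infinity, and $B\equiv0$.

If $u_n$ were regular at $x_0$, we could take $\varphi=\phi_n$ and $\varphi=\phi_n'$. This gives a homogeneous linear system for $(\psi,T\psi)$ whose determinant is, up to sign, the Wronskian of $\phi_n$ and $T\phi_n$. Then $\psi\equiv0$, a contradiction. So $x_0$ is a pole. Now take $\varphi=\phi_{n-1}(\cdot,x_0)$, which gives $T\psi/\psi=\pm T\varphi/\varphi$. A ratio of independent solutions of \eqref{heun} has Schwarzian derivative $-2q$. Hence $\psi$ and $\varphi$ solve the same equation, and \eqref{b} follows. \qed

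\section{Construction and location of all the poles}

For $n\ge2$, let
\[
\mathcal M_n:=\bigl\{m=(m_0,m_+,m_-)\in\Z_{\ge0}^3:\ 2m_0+m_++m_-=n-2\bigr\}.
\]
This set has $(n-1)+(n-3)+\dots=\lfloor n^2/4\rfloor$ elements. For $m\in\mathcal M_n$, let $(\hat y_m,\hat c_m)$ be the wing pair of Lemma~\ref{lem:curves} with
\begin{equation}\label{quant}
\ell_j=\frac1n\Bigl(m_j+\frac12\Bigr),\qquad j\in\{0,+,-\}.
\end{equation}

\begin{Theorem}\label{thm:poles}
For every $n\ge2$ there are points $y_m=\hat y_m\ee^{\kappa_m/2}$, $m\in\mathcal M_n$, on the Riemann surface of the logarithm with the following properties.
\begin{itemize}\itemsep=0pt
\item[{\rm(i)}] Each $y_m$ is a pole of $U_n$. The numbers $\pm\sqrt{3n}\,y_m^{1/3}$ are pairwise distinct, and they are all of the nonzero roots of $R_n$.
\item[{\rm(ii)}] There is an absolute constant $C$ such that, for all $n$ and $m$,
\[
|\kappa_m|\le C(m_++m_-+1)^{-4/5},\qquad |y_m-\hat y_m|+\bigl|y_m^{2/3}-\hat y_m^{2/3}\bigr|\le Cn^{-4/5}.
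\]
\item[{\rm(iii)}] $\kappa_m=\OO(n^{-1})$, uniformly for $\hat y_m$ bounded away from $0$ and $\pm2\ii/\sqrt{27}$.
\item[{\rm(iv)}] $\kappa_m=\OO(n^{-2})$ and $b_m=n^2\hat c_m+\OO(1)$, uniformly for $\hat y_m$ in compact subsets of $\mathcal D$. Here $b_m$ is the value of \eqref{b} at $x_0=n^{3/2}y_m$.
\end{itemize}
\end{Theorem}

\begin{Remark}
By \eqref{uR}, the theorem with $n\pm1$ in place of $n$ also locates the zeros of $u_n$. We do not claim that the exponents in (ii)--(iv) are optimal.
\end{Remark}

\begin{Corollary}\label{cor:density}
We have $\mathcal D=\mathcal W$. Let $|\Lambda(y)|$ be the area of a period parallelogram for $c=c_1(y)$, and let $\dd A$ be area measure. Then, in the sense of weak convergence,
\[
\frac1{n^2}\sum_{m\in\mathcal M_n}\delta_{y_m}\longrightarrow \frac{\mathbf 1_{\mathcal W}(y)\,\dd A(y)}{|\Lambda(y)|},\qquad n\to\infty .
\]
The limit has total mass $\frac14$.
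\end{Corollary}

\begin{proof}
By (iv), each $y\in\mathcal D$ is a limit of poles, so $y^{1/3}\in\mathcal B$. Since $\mathcal D$ is open, $\mathcal D\subset\mathcal W$. By (ii) we may replace $y_m$ by $\hat y_m$ in the sum. The points $(\ell_0,\ell_+)$ given by \eqref{quant} form a square grid of mesh $1/n$ in a triangle of area $\frac14$. So the limit is the image of $\dd\ell_0\,\dd\ell_+$ under $\hat y$. By Lemma~\ref{lem:periods}, the Jacobian of $\hat y$ has absolute value $|\Lambda|$.
\end{proof}

The rest of this section proves Theorem~\ref{thm:poles}. Fix $n$ and $m$, write $(y,c)=(\hat y_m,\hat c_m)$, and set $\lambda=\ee^t=n\mu$. Let $q=n^2Q$, which is the potential in \eqref{heun} with $x_0=n^{3/2}y$ and $b=n^2c$. Then $w:=nh$ satisfies $\dd w^2=q\,\dd t^2$. In the metric $|\dd w|$, the edge $e_j$ has length $L_j=\pi(m_j+\frac12)$.

\subsection{First step: a quasiregular model}

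Give the face $F_k^\infty$ the color $k$ and the face $F_j^0$ the color $2j$, modulo $3$. By Lemma~\ref{lem:curves}(iii), all three colors appear at each vertex. The faces $F_0^\infty$, $F_{\pm3}^\infty$ and $F_0^0$, which contain the ends of the rays \eqref{rays}, have the same color.

Identify the three colors with the points $0,1,\infty$ of the sphere. For an ordering $(\mathsf A,\mathsf B,\mathsf C)$ of the colors, let $M_{\mathsf{ABC}}$ be the M\"obius map taking $\infty,0,1$ to $\mathsf A,\mathsf B,\mathsf C$. Then
\begin{equation}\label{M}
M_{\mathsf{BAC}}(1/Z)=M_{\mathsf{ABC}}(Z)=M_{\mathsf{CAB}}\bigl(1/(1-Z)\bigr).
\end{equation}

Each face is a half-plane $\Re w>0$. Cut it along the horizontal rays that start at the vertices on its boundary. These cuts divide the $t$-plane into \emph{cells}, one for each edge. Choose an endpoint of the edge, and normalize $w$ so that it vanishes there and maps the edge into the positive imaginary axis. The cell is then the strip $0\le\Im w\le L_j$ if the edge is a lift of $e_j$, and it is the half-plane $\Im w\ge0$ if the edge is unbounded. We call the set $0\le\Im w\le\pi/4$ a \emph{collar}.

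Let $\mathsf A$ and $\mathsf B$ be the colors of the parts $\Re w>0$ and $\Re w<0$ of the cell. Define
\begin{equation}\label{f}
f:=M_{\mathsf{ABC}}\bigl(\ii\ee^{2\Phi(w)}\bigr),\qquad \Phi(w):=w-\ii\beta(\Re w)\max\Bigl(0,1-\frac4\pi\Im w\Bigr),
\end{equation}
where $\beta(s):=\frac12\arcsin\bigl(\frac12\ee^{-2|s|}\bigr)$. In a strip we use \eqref{f} for $\Im w\le L_j-\pi/4$, and we also use the corresponding formula based at the other endpoint.

These formulae define a continuous map of the $t$-plane. At the other endpoint of a strip the coordinate is $\ii L_j-w$, and $\mathsf A$ and $\mathsf B$ are exchanged. Condition \eqref{quant} gives $\ee^{2\ii L_j}=-1$, so that $\ii\ee^{2(\ii L_j-w)}=1/(\ii\ee^{2w})$. By \eqref{M}, the two formulae agree for $\pi/4\le\Im w\le L_j-\pi/4$. On the cut $w>0$, the number $Z=\ii\ee^{2\Phi(w)}$ has real part $\frac12$. The adjacent cell has coordinate $-w$ and colors $(\mathsf C,\mathsf A,\mathsf B)$, and $\ii\ee^{2\Phi(-w)}=1/\overline Z=1/(1-Z)$. So the formulae agree there as well.

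The map $f$ is a local homeomorphism. Indeed, $\ii\ee^{2\Phi}$ maps a collar homeomorphically onto
\[
\bigl\{Z\neq0:\ \Im Z\ge0,\ \Re Z\le\tfrac12,\ |Z-1|\ge1\bigr\}.
\]
This set and its images under the rotation $Z\mapsto1/(1-Z)$ about $\ee^{\ii\pi/3}$ tile the upper half-plane. So $f$ is injective on the union of the three collars at a vertex. Elsewhere, local injectivity is clear from \eqref{f}.

We will use three properties of $f$.
\begin{itemize}
\item[(a)] The Beltrami coefficient $\nu:=\bar\partial f/\partial f$ in the variable $t$ is $2\pi\ii$-periodic, because the shift only permutes the colors. It vanishes off the collars. On a collar, $|\nu|\le\min(k_0,C\ee^{-2|\Re w|})$ with absolute constants $k_0<1$ and $C$. This holds because $\Phi$ has Jacobian at least $1$ and $|\beta|+|\beta'|=\OO(\ee^{-2|s|})$. In particular, $\nu$ decays faster than any exponential as $|\Re t|\to\infty$.
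\item[(b)] If a M\"obius map $M$ sends the color of a face to $\infty$, then $M\circ f=\gamma\ee^{2w}+\OO(1)$ on that face, with a constant $\gamma\ne0$. This is clear from \eqref{f} on each of the finitely many pieces of the face, and continuity forces the constants to agree.
\item[(c)] The set $f^{-1}(\mathbb R\cup\{\infty\})$ consists of the lines $\Im w\in\frac\pi4+\frac\pi2\Z$ in the cells. A cell over $e_j$ contains exactly $2m_j+1$ of them.
\end{itemize}

\subsection{Second step: solution of a Beltrami equation}

We follow the usual solution of the Beltrami equation \cite[Chapter V]{Ahlfors}, but on the cylinder $\mathcal C=\C/2\pi\ii\Z$. All norms refer to area measure on $\mathcal C$. Let
\[
\mathcal P\rho(t):=\frac1\pi\int_{\mathcal C}\frac{\rho(s)\,\dd A(s)}{\ee^{t-s}-1},\qquad \mathcal S:=\partial\mathcal P .
\]
Then $\bar\partial\mathcal P\rho=\rho$. The singular integral $\mathcal S$ is a Fourier multiplier of modulus one, so it is an isometry of $L^2$. By the Calder\'on--Zygmund and Riesz--Thorin theorems, we can fix $p>2$ with $k_0\|\mathcal S\|_{L^p\to L^p}<1$. H\"older's inequality gives
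\begin{equation}\label{sup}
\sup|\mathcal P\rho|\le C(\|\rho\|_1+\|\rho\|_p).
\end{equation}
For $\rho_0\in L^1\cap L^p$, the equation $\rho=\rho_0+\nu\mathcal S\rho$ has a unique solution in $L^2$, given by a Neumann series. It satisfies
\begin{equation}\label{neumann}
\|\rho\|_p\le C\|\rho_0\|_p,\qquad \|\rho\|_1\le\|\rho_0\|_1+\frac{\|\nu\|_2\|\rho_0\|_2}{1-k_0}.
\end{equation}

Take $\rho_0=\nu$, and put $g:=\mathcal P\rho$ and $\Theta(t):=t+g(t)$. Then $\bar\partial\Theta=\nu\,\partial\Theta$. Since $g$ is bounded and periodic, $\Theta$ induces a proper quasiregular self-map of $\mathcal C$ of degree one. So $\Theta$ is a homeomorphism.

By (a), $\ee^{N|\Re t|}\rho\in L^1\cap L^p$ for every $N$. Expanding the kernel of $\mathcal P$ and using \eqref{sup}, we find constants $g_1$ and $\kappa$ such that
\begin{equation}\label{ends}
g=g_1\lambda^{-1}+\OO(\lambda^{-2})\quad(\Re t\to+\infty),\qquad g=\kappa+\OO(\lambda)\quad(\Re t\to-\infty).
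\end{equation}
Here $\kappa=-\pi^{-1}\int\rho\,\dd A$. Since $\|\nu\|_2^2\le k_0\|\nu\|_1$, the estimate \eqref{neumann} gives
\begin{equation}\label{kappa}
|\kappa|\le\frac{\|\nu\|_1}{\pi(1-k_0)} .
\end{equation}
We define $\kappa_m:=\kappa$.

\subsection{Third step: identification of the poles}

The function $f^\sharp:=f\circ\Theta^{-1}$ is meromorphic and locally univalent, and the shift $T$ changes it by a M\"obius map. Hence
\[
q^\sharp:=-\tfrac12\{f^\sharp,t\}
\]
is entire and periodic, where the braces denote the Schwarzian derivative. We claim that
\begin{equation}\label{ratio}
q^\sharp(\Theta(t))/q(t)\to1\qquad\text{as } |\Re t|\to\infty .
\end{equation}

Take $t_j$ with $|\Re t_j|\to\infty$ and $\Im t_j$ bounded, and let $\delta_j:=q(t_j)^{-1/2}$. After passing to a subsequence, there are two cases. In the first, the $|\dd w|$-distance from $t_j$ to the graph tends to infinity, and (b) applies. In the second, $t_j$ escapes along an unbounded edge, deep inside a cell in which $f$ is a M\"obius transform of $\ee^{2w}$. In both cases there are M\"obius maps $M_j$ such that $M_j\circ f(t_j+\delta_j\tau)\to\ee^{2\tau}$ locally uniformly in $\tau\in\C$.

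We have $|\delta_j|\asymp|\lambda|^{-1}$ at the right end and $|\delta_j|\asymp|\lambda|^{1/2}$ at the left end. So \eqref{ends} gives $\Theta(t_j+\delta_j\tau)=\Theta(t_j)+\delta_j(\tau+o(1))$. Therefore the analytic functions $M_j\circ f^\sharp(\Theta(t_j)+\delta_j\tau)$ also converge to $\ee^{2\tau}$. Convergence of their Schwarzian derivatives at $\tau=0$ is \eqref{ratio}.

It follows from \eqref{ends} and \eqref{ratio} that
\[
q^\sharp=\lambda^2-n^\sharp\lambda-b^\sharp+\frac{(x^\sharp)^2}{4\lambda},\qquad x^\sharp:=n^{3/2}y\,\ee^{\kappa/2},
\]
for some constants $n^\sharp$ and $b^\sharp$. Let $M$ send the color of $F_0^\infty$ to $\infty$, and write $M\circ f^\sharp=\chi/\psi$, where $\chi$ and $\psi$ are independent solutions of $\psi_{tt}=q^\sharp\psi$. By (b) and \eqref{ends}, this ratio tends to infinity along the four rays \eqref{rays} with $x_0=x^\sharp$. If $\psi$ were not recessive on one of them, the ratio would have a finite limit there. So $\psi$ is admissible.

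On the positive real $t$-axis, $\chi/\psi$ is then asymptotic to a multiple of $\ee^{2\lambda}\lambda^{-n^\sharp}$. On the other hand, $w=\lambda-\frac n2\log\lambda+\text{const}+o(1)$ and $\ee^{\Theta(t)}=\lambda+g_1+o(1)$. By (b), the ratio is therefore asymptotic to a multiple of $\ee^{2\lambda}\lambda^{-n}$. Thus $n^\sharp=n$. Proposition~\ref{prop:spectral} now shows that $x^\sharp=n^{3/2}y_m$ is a pole of $u_n$ and that $b^\sharp=b_m$.

Next we show that $y_m^{2/3}$ determines $m$. Both $x^2$ and $V_{n-1}$ are functions of $x^{2/3}$, so $y_m^{2/3}$ determines $q^\sharp$ by \eqref{b}. It therefore determines $f^\sharp$, whose limits along the rays $\Im t=0,\pm\pi$ are the three prescribed colors. Consider the curves that make up $(f^\sharp)^{-1}(\mathbb R\cup\{\infty\})$. By (c) and Lemma~\ref{lem:curves}(iii), exactly $2m_0+1$ of them join the directions $\Im t=\pi$ and $\Im t=-\pi$ at the right end. Exactly one direction at the left end is joined to both of these, by $2m_++1$ and $2m_-+1$ curves respectively. This recovers $m$.

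We have thus found $2\lfloor n^2/4\rfloor$ distinct nonzero roots of $R_n$, and we now count all of them. By induction from \eqref{BT}, $u_n$ has exact order $(-1)^n$ at $\zeta=0$, because then $8u_nu_{n+1}\to\frac13(-1)^n-(2n+1)\ne0$. At infinity $u_n$ has degree $1$ in $\zeta$. So \eqref{uR} shows that $R_n$ has degree $n(n+3)/2$ and vanishes to order $\lceil3n/2\rceil$ at the origin. The difference is $2\lfloor n^2/4\rfloor$. This proves (i).

\subsection{Estimates up to the boundary}

There are nine collars in $\mathcal C$, so (a) gives $\int|\nu||q|\,\dd A\le C$. Since $q=n^2Q$, for every $\delta>0$ we have
\begin{equation}\label{split}
\|\nu\|_1\le\operatorname{area}\{t\in\mathcal C:\ |Q|\le\delta\}+\frac{C}{n^2\delta}.
\end{equation}

On the annulus $r\le|\mu|\le2r$ with $r=2^j|y|$, $j\in\Z$, put $\mu=r\tau$. Then
\[
\tau Q=r^2\tau^3-r\tau^2-c\tau+\frac{y^2}{4r}
\]
is a cubic whose largest coefficient has modulus $N\ge\frac14 2^{|j|}|y|$. If $\tau_1,\tau_2,\tau_3$ are its roots, then
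\[
|\tau Q|\ge N\prod_{i=1}^3\frac{|\tau-\tau_i|}{1+|\tau_i|}.
\]
Where $|Q|\le\delta$, one of the three factors is at most $(2\delta/N)^{1/3}$. So this part of the annulus has area $\OO((\delta/N)^{2/3})$. Summing over $j$, the first term in \eqref{split} is $\OO((\delta/|y|)^{2/3})$. We choose $\delta=n^{-2}(n^2|y|)^{2/5}$ and obtain
\begin{equation}\label{global}
|\kappa|\le C\|\nu\|_1\le C'(n^2|y|)^{-2/5}.
\end{equation}

By Lemma~\ref{lem:curves}(ii), $n^2|y|\ge C^{-1}(m_++m_-+1)^2$. This gives the first bound in (ii), and it shows that $\kappa$ is bounded. For $\alpha\in\{\frac23,1\}$ we then get $|y_m^\alpha-y^\alpha|\le C|y|^{\alpha-2/5}n^{-4/5}$. Since $y$ is bounded, (ii) follows.

For (iii), note that $s_1+s_2+s_3=1$ and $y^2=-4s_1s_2s_3$. If $y$ stays away from $0$ and $\pm2\ii/\sqrt{27}$, then the roots stay in a compact subset of $\C\setminus\{0\}$, and they cannot all three approach one another. For small $\delta$, the set $|Q|\le\delta$ is then covered by three disks of radius $\OO(\delta^{1/2})$. Taking $\delta=1/n$ in \eqref{split} proves (iii).

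\subsection{Interior estimate and completion of the proof of Theorem~\ref{thm:poles}}

Let $\ell$ range over a compact subset of $\Delta$. We may assume that $n$ is large. Around each of the three vertices, let $D_j$ be the disk of radius $\frac\pi4\min(\ell_0,\ell_+,\ell_-)$ in the metric $|\dd h|$. On $D_j$ use the conformal coordinate $\xi=w^{2/3}=n^{2/3}h^{2/3}$.

In this coordinate, the Beltrami coefficient of $f$ is the restriction of a fixed coefficient $\nu_0$ on the $\xi$-plane, supported in three collars and rapidly decaying. Let $\Theta_0$ be the solution of the planar Beltrami equation for $\nu_0$ with $\Theta_0(\xi)=\xi+o(1)$ at infinity. Expanding the Cauchy kernel as in \eqref{ends} gives $\Theta_0=\xi+C_0\xi^{-1}+\OO(\xi^{-2})$. The Beltrami differential is invariant under rotation by $2\pi/3$, so by uniqueness $\Theta_0$ commutes with this rotation. Hence $C_0=0$.

Let $\chi_j$ be smooth cutoffs with uniformly bounded derivatives, supported in the concentric disk of half the radius of $D_j$ and equal to $1$ on the disk of a quarter of the radius. Define $g^{(j)}$ near the support of $\chi_j$ by
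\[
\xi\bigl(t+g^{(j)}(t)\bigr)=\Theta_0(\xi(t)).
\]
Then $\bar\partial g^{(j)}=\nu(1+\partial g^{(j)})$. Where $\chi_j$ is not locally constant we have $|\xi|\asymp|\dd\xi/\dd t|\asymp n^{2/3}$, and so $g^{(j)}=\OO(n^{-2})$ there.

The remainder $\tilde g:=g-\sum_j\chi_jg^{(j)}$ satisfies $\tilde g=\mathcal P\bar\partial\tilde g$ and
\[
\bar\partial\tilde g-\nu\,\partial\tilde g=\nu\Bigl(1-\sum_j\chi_j\Bigr)-\sum_jg^{(j)}\bigl(\bar\partial\chi_j-\nu\,\partial\chi_j\bigr).
\]
By (a), the first term on the right is exponentially small in $L^1\cap L^p$. The second is $\OO(n^{-2})$ in the same norms. Also, $\|\nu\|_2$ is bounded by \eqref{global}. So \eqref{sup} and \eqref{neumann} give $\sup|\tilde g|=\OO(n^{-2})$. Thus $g=\OO(n^{-2})$ outside the disks $D_j$, and in particular $\kappa=\OO(n^{-2})$.

Finally, take a $t$-disk of fixed size about the midpoint of $e_0$ that avoids the collars and the disks $D_j$. There $\Theta$ is holomorphic, and $f=f^\sharp\circ\Theta$ is a M\"obius transform of $\ee^{2w}$. Therefore
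\[
-2q+\{h,t\}=\{f,t\}=-2q^\sharp(\Theta)\,\Theta_t^2+\{\Theta,t\}.
\]
By Cauchy's estimates, $q^\sharp(\Theta)=q+\OO(1)$ at the center of the disk. The three nonconstant terms of $q$ are $\OO(n^2)$ there, and those of $q^\sharp(\Theta)$ differ from them by factors $1+\OO(n^{-2})$. Hence $b^\sharp=n^2c+\OO(1)$, which proves (iv). \qed

\section{Derivation of the elliptic asymptotic formula}

We can now prove the main result. Let $\operatorname{dist}$ denote the chordal distance on the Riemann sphere.

\begin{Theorem}\label{thm:main}
For $y\in\mathcal W$, let $c=c_1(y)$, and let $\wp$, $a$ and $\omega$ be given by \eqref{Ubreve} and \eqref{omega}. For every compact set $K\subset\mathcal W$ and every $R>0$ there are constants $C$ and $n_0$ such that
\[
\operatorname{dist}\Bigl(U_n\Bigl(y+\frac zn\Bigr),\ \frac y4\Bigl[\wp\Bigl(z+n\bigl(\tfrac32y-a\bigr)+\omega\Bigr)-\wp(a)\Bigr]\Bigr)\le\frac Cn
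\]
for all $n\ge n_0$, $y\in K$ and $|z|\le R$.
\end{Theorem}

\begin{Remark}
The approximating function solves \eqref{auto} with $E=-8c_1(y)/y^2$, which is the equation found in \cite{BM24} for the outer parametrix. Away from the poles of this function, the chordal distance may be replaced by the absolute value of the difference.
\end{Remark}

\begin{Remark}
The rate $n^{-1}$ cannot be improved when $R$ is large. Take a pole $z_0$ of the approximation with $1\le|z_0|\le R-1$, and let $z_1$ be the nearby double pole of $U_n(y+z/n)$. The reciprocals of the two functions have second derivatives $8/y$ at $z_0$ and $8/(y+z_1/n)$ at $z_1$. If the error were $o(n^{-1})$, Cauchy's estimates for the first derivative would give $z_1-z_0=o(n^{-1})$. Those for the second derivative would then give $z_1/n=o(n^{-1})$, which is false.
\end{Remark}

In the proof we write $\varepsilon=1/n$, and all estimates are uniform for $y\in K$.

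\subsection{The phase}

Write $y=\hat y(\ell)$. Choose $m_0=\lfloor n\ell_0\rfloor$, $m_+=\lfloor n\ell_+\rfloor$ and $m_-=n-2-2m_0-m_+$. For large $n$ we have $m\in\mathcal M_n$, and the lengths \eqref{quant} differ from $\ell$ by $\OO(\varepsilon)$. Theorem~\ref{thm:poles}(iv), Taylor's formula and Lemma~\ref{lem:periods} give
\begin{equation}\label{zstar}
n(y-y_m)=z_*+\OO(\varepsilon),\qquad z_*:=P_0\bigl(n\ell_0-m_0-\tfrac12\bigr)+P_+\bigl(n\ell_+-m_+-\tfrac12\bigr).
\end{equation}
The number $z_*$ is bounded. By the two congruences in Lemma~\ref{lem:periods},
\begin{equation}\label{phase}
z_*\equiv n\bigl(\tfrac32y-a\bigr)+\omega\pmod\Lambda .
\end{equation}

\subsection{Continuation from a pole and completion of the proof of Theorem~\ref{thm:main}}

Put $Y:=y_m+\varepsilon z$. For $j=0,1$, let
\[
v_j(z):=n^{-1/2}u_{n-j}\bigl(n^{3/2}Y\bigr),\qquad W_j(z):=nV_{n-j}\bigl(n^{3/2}Y\bigr).
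\]
From now on a prime denotes $\dd/\dd z$. The system \eqref{poly} becomes
\begin{equation}\label{scaled}
Yv_j''=\varepsilon v_j'+4Yv_jW_j-8v_j^2-2+2j\varepsilon,\qquad YW_j'=8v_j'-2\varepsilon W_j .
\end{equation}
For bounded $z$, this is a regular $\OO(\varepsilon)$ perturbation of the system with $\varepsilon=0$ and $Y=y$. By \eqref{auto}, the unperturbed system is solved by any translate $v$ of $\breve U$ together with $W=8v/y-4c/y^2$.

Proposition~\ref{prop:spectral} and Theorem~\ref{thm:poles}(iv) give
\[
v_1(0)=0,\qquad v_1'(0)=1,\qquad W_1(0)=-\frac{4b_m+\frac14}{n^2y_m^2}=-\frac{4c}{y^2}+\OO(\varepsilon).
\]
Up to $\OO(\varepsilon)$, these are the initial data of $v(z):=\breve U(z+a)$. We apply Gronwall's inequality along paths of bounded length that avoid the poles of $v$. It shows that $v_1$ is holomorphic, with $v_1=v+\OO(\varepsilon)$ and $v_1'=v'+\OO(\varepsilon)$, for bounded $z$ outside small fixed disks about the points of $-a+\Lambda$.

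By \eqref{BT},
\begin{equation}\label{v0}
v_0=\frac{Y(1+v_1')-(2-\varepsilon)v_1}{8v_1^2}.
\end{equation}
The corresponding identity for $\varepsilon=0$ is
\begin{equation}\label{add}
\breve U(z)=\frac{y(1+v')-2v}{8v^2}.
\end{equation}
To prove it, note that the right-hand side is elliptic and can have poles only at the zeros $z\equiv0$ and $z\equiv-2a$ of $v$. At $-2a$ we have $v'=-1$ and $v''=-2/y$, so the numerator vanishes to second order and there is no pole. At $0$ we have $v=z-z^2/y-8cz^3/(3y^2)+\OO(z^4)$. So the right-hand side equals $\frac y4z^{-2}+\frac{c}{3y}+\OO(z)$, as does $\breve U$. Liouville's theorem gives \eqref{add}.

Comparing \eqref{v0} with \eqref{add}, we get $v_0=\breve U+\OO(\varepsilon)$ for bounded $z$ away from $\Lambda$, $-a+\Lambda$ and $-2a+\Lambda$. Near a point of $\Lambda$ both numerators are close to $2y$, so $1/v_0=1/\breve U+\OO(\varepsilon)$ there.

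At the remaining exceptional points, $\breve U$ is regular. On a small circle around such a point, $(v_0,v_0',W_0)$ is within $\OO(\varepsilon)$ of the unperturbed solution associated with $\breve U$, by Cauchy's estimates and the first equation in \eqref{scaled}. The system \eqref{scaled} with $j=0$ extends this estimate to the disk.

We conclude that
\[
\operatorname{dist}\bigl(U_n(y_m+\varepsilon z),\breve U(z)\bigr)=\OO(\varepsilon)
\]
on bounded sets of $z$. Now replace $z$ by $z+n(y-y_m)$. An elliptic function is Lipschitz for the chordal distance, so the theorem follows from \eqref{zstar} and \eqref{phase}. \qed

\appendix

\section{Proof of Lemma~\ref{lem:curves}}\label{app}

\emph{Existence and uniqueness.} Given positive numbers $\ell_0,\ell_\pm$, give the planar graph $\Gamma$ the corresponding edge lengths, and glue a Euclidean half-plane $\Re h>0$ into each face. The result is a sphere with two punctures. The differential $\dd h^2$ has simple zeros at the three vertices, a pole of order $3$ at the puncture surrounded by one half-plane, and a pole of order $4$ at the puncture surrounded by two; see \cite{GuptaWolf,Strebel}.

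Place these poles at $\mu=0$ and $\mu=\infty$. Scale $\mu$ so that $h\sim\mu$ in the face bounded by the two unbounded edges at $s_3$. Then
\[
\dd h^2=\Bigl(\mu^2-\theta\mu-c+\frac{y^2}{4\mu}\Bigr)\frac{\dd\mu^2}{\mu^2},\qquad y\neq0 .
\]
A counterclockwise circuit of a large circle changes $h$ by $-\pi\ii\theta$. The bounded part of the boundary of the other outer face consists of $e_0,e_+,e_-,e_0$, so the gluing shows that this change is $-\pi\ii(2\ell_0+\ell_++\ell_-)$. Thus $\theta=2\ell_0+\ell_++\ell_-$, and each $\ell\in\Delta$ yields a wing pair.

Conversely, the differential of any wing pair is obtained from the glued one with the same lengths by a substitution $\mu\mapsto k\mu$. Comparison of coefficients gives $k^2=1$ and $k\theta=1$. As $\theta>0$, we get $k=\theta=1$. So the lengths lie in $\Delta$, and they determine $(y^2,c)$.

\emph{Smoothness.} By \eqref{dPi} and Legendre's relation, the map $(y,c)\mapsto(\Pi_0,\Pi_+)$ is locally biholomorphic. Move these two periods slightly, keeping them imaginary. The period over $e_-$ stays imaginary too, because the residue at infinity is fixed and real. An edge joining simple zeros persists as long as its period is imaginary, and the unbounded edges persist by the local structure of trajectories at poles of order at least three \cite{Strebel}. So the perturbed pair is again a wing pair. By uniqueness, $(y^2,c)$ is a smooth function of $\ell$, and the graph moves continuously.

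\emph{Injectivity.} Suppose that two wing pairs, with primitives $h$ and $\tilde h$, have the same $y^2$. Both primitives have the form
\begin{equation}\label{hends}
\pm\bigl(\mu-\tfrac12\log\mu\bigr)+\OO(1)\quad(\mu\to\infty),\qquad \pm y\mu^{-1/2}+\OO(1)\quad(\mu\to0).
\end{equation}
For both pairs, the faces in the plane of $t=\log\mu$ are indexed by the same rays. These are $\Im t\in\pi\Z$ at the right end and $\Im t\in\arg y^2+2\pi\Z$ at the left end.

Let $\mathcal T$ be the tree formed by joining half-lines, one for each of these rays, at a common center. Define $G\colon\C\to\mathcal T$ by sending a point of a face to the point at distance $\Re h$ from the center on the corresponding half-line, and by sending the graph to the center. Define $\tilde G$ in the same way from $\tilde h$. The distance $d(t)$ between $G(t)$ and $\tilde G(t)$ is continuous and periodic, and it is bounded by \eqref{hends}.

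We show that $d$ is subharmonic. It suffices to check the sub-mean inequality at a point $t_0$ with $d(t_0)>0$. By symmetry we may assume that $G(t_0)$ is at least as far from the center as $\tilde G(t_0)$. Let $\varpi\colon\mathcal T\to\mathbb R$ be the distance from the center on the half-line containing $G(t_0)$, and minus that distance on the others. Then
\[
d\ge\varpi\circ G-\varpi\circ\tilde G,
\]
with equality at $t_0$. The function $\varpi\circ G$ is harmonic near $t_0$. The function $\varpi\circ\tilde G$ is harmonic in the faces. It is also harmonic across the edges of the distinguished face, since no lifted face is adjacent to itself, and it equals $-|\Re\tilde h|$ near the other edges. Being continuous at the vertices, it is superharmonic. The sub-mean inequality follows.

A bounded subharmonic function on $\C$ is constant. Hence $\Re(h-\tilde h)$ is constant on an open set, and the two differentials coincide. So $\ell\mapsto y^2$ is injective.

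\emph{The sign of $y$ and the faces.} Complex conjugation replaces $(y^2,c)$ by its conjugate and exchanges $\ell_+$ and $\ell_-$. By injectivity, $y^2$ can be real only if $\ell_+=\ell_-$. In that case the graph is symmetric about the real axis. The positive real axis then consists of the axis of the inner face, the edge $e_0$, and the axis of the face in which $h\sim\mu$. The loop $e_+\cup e_-$ crosses the negative real axis at $s_1$. So $s_1<0<s_2<s_3$, and $y^2=-4s_1s_2s_3>0$.

Therefore $y^2$ is never negative, and it has a smooth square root $\hat y$ with $\Re\hat y>0$. This proves (i). Statement (iii) can be read off from the symmetric picture, and it extends to the connected set $\Delta$ by continuity.

\emph{Bounds.} Suppose that $S:=\max_j|s_j|\to\infty$ along a sequence. In the variable $\tau=\mu/S$,
\[
|\dd h|=S\,|\tau|^{-3/2}\prod_j|\tau-s_j/S|^{1/2}\,|\dd\tau| .
\]
Along a subsequence the points $s_j/S$ converge. Their limits have sum $0$ and one of them has modulus $1$, so they are not all equal. Two of the roots are therefore at $|\dd h|$-distance at least $S/C$. But they are joined in $\Gamma$ by a path of length at most $\pi$. This contradiction shows that the roots, and hence $y$ and $c$, are bounded.

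Next, $|c|\le C|y|$. Otherwise, along some sequence, $Q=-c(1+o(1))$ on the annulus $\frac12|y|\le|\mu|\le2|y|$. All periods of $\dd h$ are imaginary, so $\sqrt{-c}$ is asymptotically real, and $\Re h$ is single-valued and strictly monotone in $|\mu|$ on this annulus. It then has a continuum of closed level curves. This is impossible, because the level curves outside $\Gamma$ are straight lines in half-planes.

Consequently, the circle $|\mu|=|y|$ has $|\dd h|$-length $\OO(|y|^{1/2})$. Horizontal projection in the faces is a deformation retraction onto $\Gamma$ that does not increase lengths. The image of the circle must cover the loop $e_+\cup e_-$. So $\pi(\ell_++\ell_-)\le C|y|^{1/2}$, which completes the proof of (ii). \qed

\end{document}
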